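\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bP{{\mathbb P}}
\newcommand\bC{{\mathbb C}}
\newcommand\mult{{\rm mult}}

\title{Rational curves of unbounded canonical degree on a fixed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Bounding the degree of a curve on a surface in terms of its genus is an old problem (cf. \cite{Bogomolov}, \cite{LM}), closely tied to hyperbolicity and to bounded negativity (cf. \cite{Miyaoka}, \cite{ACG}, \cite{CR}). The known bounds need a hypothesis on the surface or on the curve. We show here that some hypothesis is necessary, by constructing rational curves of arbitrarily large canonical degree on a single surface. This disproves the conjecture of Vojta type on canonical degrees in the generality in which it is stated by Ciliberto and Roulleau \cite{CR}. We also give an application to surfaces of Kodaira dimension one.

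Let $X$ be a smooth complex projective surface. Curves are reduced and irreducible unless we say otherwise. The \textit{canonical degree} of a curve $C\subset X$ is $K_X\cdot C$, and $g(C)$ denotes its geometric genus. The conjecture has a weak and a strong form, the second being attributed to Vojta in \cite{CR}.

\begin{itemize}
\item[(A)] There are constants $a$ and $b$, depending on $X$, such that every curve $C\subset X$ satisfies
\begin{equation}\label{conj}K_X\cdot C\leq a\,(g(C)-1)+b.\end{equation}
\item[(B)] For every $\epsilon>0$, one can take $a=4+\epsilon$ in (\ref{conj}), with $b$ depending on $X$ and $\epsilon$.
\end{itemize}

\noindent Miyaoka \cite{Miyaoka}, making a theorem of Bogomolov effective, proved (A) for minimal surfaces of general type with $c_1^2>c_2$. His inequalities also give a bound of the form (\ref{conj}) for the curves of negative self-intersection on any surface of nonnegative Kodaira dimension (see \cite{CR}). Autissier, Chambert-Loir and Gasbarri \cite{ACG} used Shimura curves to show that the number $4$ in (B) cannot be lowered. Our main result is that both statements fail, already in genus zero.

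\begin{thm}\label{main} Each of the following surfaces $X$ contains a sequence of curves $C_n$ of the indicated kind with $K_X\cdot C_n\to\infty$.
\begin{enumerate}
\item[(i)] $X$ is the blow-up at one point of the elliptic K3 surface
\begin{equation}\label{k3}V^2=(s+2-4t)\,(3s^2+4ts+4-8t)\,\big((3+2t)s+2-4t\big),\end{equation}
and the $C_n$ are rational.
\item[(ii)] $X$ is a suitable blow-up of $\bP^2$ at eleven points, possibly infinitely near, and the $C_n$ are rational.
\item[(iii)] $X$ is a suitable blow-up of $E\times\bP^1$ at three points, where $E$ is the elliptic curve $v^2=1-u^4$, and the $C_n$ have geometric genus one.
\end{enumerate}
\end{thm}

\noindent In (i) the canonical divisor is effective, and the assertion is that rational curves on a fixed K3 surface can have arbitrarily large multiplicity at a fixed point. The point is $(t,s,V)=(1,2,0)$.

The curves are produced in two steps. We first find multisections of an elliptic surface, of genus at most one, that pass through many torsion points of a fixed fiber. Fiberwise multiplication then gathers these points at the origin of that fiber without raising the genus. Multiplication maps were used to propagate rational multisections on K3 surfaces by Bogomolov and Tschinkel \cite{BT}. Power maps were used to create points of high multiplicity, in positive characteristic, by Cheng and van Dobben de Bruyn \cite{CD}.

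To make this precise, let $E$ be an elliptic curve and $A:=E\times E$. Consider the embeddings
$$j_n:E\to A,\qquad j_n(z)=(nz,z),$$
and denote their images by $E_n$. A \textit{torsion divisor} on $A$ is a reduced divisor whose components are translates of elliptic subgroups by torsion points. Let $\pi:S\to\bP^1$ be an elliptic fibration with a zero section on a smooth projective surface, and let $F$ be the class of a fiber. Fix distinct smooth fibers $F_1,\ldots,F_r$ with origins $o_1,\ldots,o_r$.

\begin{prop}\label{gather} Let $\varphi:A\dashrightarrow S$ be a dominant rational map and let $T_1,\ldots,T_r$ be torsion divisors. Put $f:=\pi\circ\varphi$ and $f_n:=f\circ j_n:E\to\bP^1$. Assume that:
\begin{enumerate}
\item[(a)] $f$ is not a morphism;
\item[(b)] the points at which $\varphi\circ j_n:E\to S$ is not an immersion lie in a number of fibers of $f_n$ that is bounded independently of $n$, for $n\gg0$;
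\item[(c)] every torsion point of $T_i$ at which $\varphi$ is defined is sent to a torsion point of $F_i$.
\end{enumerate}
Then there is a constant $c$ with the following property. For all $n\gg0$ there are a curve $D_n\subset S$ dominated by $E$ and an integer $1\leq e_n\leq c$ such that
\begin{equation}\label{est}D_n\cdot F=\frac{\deg f_n}{e_n}>0,\qquad \mult_{o_i}D_n\geq\frac{T_i\cdot E_n-c}{e_n}\quad\mbox{for }i=1,\ldots,r.\end{equation}
If $\varphi$ is invariant under $-1_A$, then $D_n$ is rational.
\end{prop}

\noindent The integer $e_n$ is the degree of $E\to D_n$, and bounding it is the main point. Without (a), multiplication may simply wrap the multisection many times around a smooth curve. For Theorem \ref{main}(i) we therefore need a map from $A$ to a K3 surface that sends one elliptic curve onto a smooth fiber but does not send its translates into fibers. We obtain it from a symplectic involution of the Kummer surface that does not come from $A$.

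The same curves show that (B) fails in the birational classes of an abelian surface and of some properly elliptic surfaces. The following is proved in the last section.

\begin{prop}\label{appl} Let $E$ be the curve $v^2=1-u^4$, let $B$ be a smooth projective curve of positive genus, and let $a<6$. There is a blow-up $X$ of $E\times B$ at finitely many points on which $K_X\cdot C-a\,(g(C)-1)$ is not bounded above.\end{prop}

Thus (A) fails in Kodaira dimensions $-\infty$ and $0$, and (B) fails in every Kodaira dimension less than two. Our method does not reach surfaces of general type, and we leave both statements open for them. Nor does it bear on the validity of Vojta's height inequality \cite{Vojta}, which allows an error term $\epsilon\,H\cdot C$ with $H$ ample. It does show that some error term is needed; see Remark \ref{error}.

\section{The proof of the main result}

We keep the notation $A=E\times E$, $j_n$ and $E_n$ from the introduction. Rational maps from smooth curves are always extended to morphisms. Fix a nonzero holomorphic form $dz$ on $E$, with pullbacks $dz_1$ and $dz_2$ to $A$ and dual vector fields $\partial_1$ and $\partial_2$. The curve $E_n$ is tangent to $n\partial_1+\partial_2$. It has degree $n^2+1$ against the sum of the two axes, so its degree against any ample class tends to infinity. We begin by studying the ramification of a fixed pencil on $E_n$.

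\begin{lem}\label{ram} Let $f:A\dashrightarrow\bP^1$ be a rational map that is not a morphism. Then $f_n=f\circ j_n$ is nonconstant for $n\gg0$. Moreover, there is a constant $c$ such that the number of $t\in\bP^1$ over which $f_n$ has at least one and at most $c$ ramification points tends to infinity with $n$.\end{lem}

\begin{proof} Write $f=s_0/s_1$, where $s_0$ and $s_1$ are sections of a line bundle $L$ with finitely many common zeros, and let $\Phi_t\in|L|$ be the members of the pencil. There is at least one base point, and there are at most $L^2$. Let $Z$ be the divisorial part of the zero scheme of $s_1ds_0-s_0ds_1$. Dividing by an equation of $Z$ gives
$$\omega=\alpha\,dz_1+\beta\,dz_2,\qquad \alpha,\beta\in H^0(A,M),\qquad M:=L^{\otimes2}(-Z),$$
where $\alpha$ and $\beta$ have finitely many common zeros. Since $f$ is constant on each component of $Z$, there is a finite nonempty set $\Sigma\subset\bP^1$ such that $Z$ is supported in $\bigcup_{t\in\Sigma}\Phi_t$.

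Every component of every $\Phi_t$ is an integral curve of $\omega$. Indeed, near a general point of such a component, $f$ is a power of a local analytic equation $\gamma$ of the component, so $\omega$ is a unit times $d\gamma$. Infinitely many integral curves therefore pass through a base point, and $\omega$ must vanish there. Thus $\alpha$ and $\beta$ have a common zero. It follows that they are linearly independent and that $M^2>0$. An effective divisor of positive square on an abelian surface is ample, so $M$ is ample.

Let $Y_n\in|M|$ be the divisor of $n\alpha+\beta$. For $n\gg0$ we have $M\cdot E_n>M^2$, so $Y_n$ contains no translate of $E_n$. We have $j_n^*\omega=j_n^*(n\alpha+\beta)\,dz$. Hence $f_n$ is nonconstant, and away from $Z$ and the base points its ramification points are exactly the points of $E_n\cap Y_n$. We make two observations about this set.

First, the local intersection numbers of $E_n$ and $Y_n$ are bounded independently of $n$. For $k\geq1$, let $W_k\subset A\times\bP^1$ be the set of pairs $(P,[\lambda:\mu])$ such that, in a local trivialization of $M$,
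$$(\lambda\partial_1+\mu\partial_2)^i(\lambda\alpha+\mu\beta)(P)=0\quad\mbox{for all }0\leq i<k.$$
These sets are Zariski closed and decreasing, so they are all equal from some index $k_0$ on. If $E_n$ met $Y_n$ at $P$ with multiplicity at least $k_0$, then $(P,[n:1])$ would lie in every $W_k$. Then $E_n$ would be contained in $Y_n$, which we have excluded. Consequently $E_n\cap Y_n$ has at least $(M\cdot E_n)/k_0$ distinct points.

Second, each $\Phi_t$ contains at most $M\cdot L$ points of $Y_n$. It suffices to see that they have no common component. Along such a component, $\omega$ would annihilate both the tangent direction and $n\partial_1+\partial_2$. The map $z_1-nz_2$ would be constant on it, so it would be a translate of $E_n$, which we have also excluded.

Now discard the points of $E_n\cap Y_n$ that lie on some $\Phi_t$ with $t\in\Sigma$. There are boundedly many of them, and they include all those that are base points or lie on $Z$. The remaining points are ramification points of $f_n$. By the two observations, the number of their distinct images $t\notin\Sigma$ tends to infinity. Over such a $t$, every ramification point of $f_n$ is a base point or a point of $\Phi_t\cap Y_n$. We may take $c=L^2+M\cdot L$.\end{proof}

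Next we count the torsion points that are to be gathered.

\begin{lem}\label{count} Let $T$ be a torsion divisor and let $I\subset A$ be a finite set. There is a constant $c$ such that, for $n\gg0$, the set $j_n^{-1}(T\setminus I)$ is finite, consists of torsion points, and has at least $T\cdot E_n-c$ elements.\end{lem}

\begin{proof} A component $T'$ of $T$ is the fiber over a torsion point of a homomorphism from $A$ onto an elliptic curve. For $n\gg0$, the composition of this homomorphism with $j_n$ is an isogeny. Hence $j_n^{-1}(T')$ consists of $T'\cdot E_n$ distinct torsion points. Since $j_n$ is injective, only boundedly many of them map to $I$ or to the finite set of singular points of $T$.\end{proof}

\begin{proof}[Proof of Proposition \ref{gather}] Let $I$ be the indeterminacy locus of $\varphi$, which is finite. Choose $c$ large enough for Lemma \ref{ram}, and for Lemma \ref{count} applied to each $T_i$. Fix $n\gg0$ and put $\Lambda_i:=j_n^{-1}(T_i\setminus I)$. By (c), there is an integer $N\geq1$ that kills the finite set $\varphi(j_n(\Lambda_i))\subset F_i$ for every $i$.

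Fiberwise multiplication $[N]:S\dashrightarrow S$ is an \'etale morphism on the union of the smooth fibers. Since $f_n$ is nonconstant, we can define
$$\psi:=[N]\circ\varphi\circ j_n:E\to S.$$
Let $D_n$ be its image. Write $\psi=\nu\circ h$, where $\nu:\widetilde D_n\to D_n$ is the normalization, and set $e_n:=\deg h$. We have $f_n=\pi\circ\nu\circ h$, which gives the first formula in (\ref{est}). We also have $\psi(\Lambda_i)\subset\{o_i\}$. Therefore $D_n$ has at least $|\Lambda_i|/e_n$ branches at $o_i$, and the second formula follows from Lemma \ref{count}.

We now bound $e_n$. By (b) and Lemma \ref{ram}, for $n\gg0$ there is $t\in\bP^1$ such that $\pi^{-1}(t)$ is smooth, $\varphi\circ j_n$ is an immersion at every point of $f_n^{-1}(t)$, and $f_n$ has at least one and at most $c$ ramification points over $t$. Then $\psi$ is an immersion at every point of $f_n^{-1}(t)$, so $h$ is unramified at these points. Let $z$ be a ramification point of $f_n$ over $t$. The map $\pi\circ\nu$ must be ramified at $h(z)$. Hence the $e_n$ distinct points of $h^{-1}(h(z))$ are all ramification points of $f_n$ over $t$, and $e_n\leq c$.

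Finally, if $\varphi$ is invariant under $-1_A$, then $\psi$ factors through $E/\{\pm1\}\simeq\bP^1$, and $D_n$ is rational.\end{proof}

Let $X$ be the blow-up of $S$ at $o_1,\ldots,o_r$ and let $C_n$ be the strict transform of $D_n$. If $K_S$ is numerically equivalent to $\kappa F$, then (\ref{est}) gives
\begin{equation}\label{can}K_X\cdot C_n=K_S\cdot D_n+\sum_{i=1}^r\mult_{o_i}D_n\geq\frac1{e_n}\Big(\kappa\deg f_n+\sum_{i=1}^rT_i\cdot E_n-rc\Big).\end{equation}
As $e_n$ is bounded, it remains to find data for which the expression in parentheses tends to infinity. We start with the K3 surface.

\begin{prop}\label{k3data} Let $\pi:S\to\bP^1$ be the relatively minimal elliptic surface over the $t$-line defined by (\ref{k3}), with zero section $(s,V)=(4t-2,0)$. Let $E$ be the curve $v^2=G(x)$, where $G(x):=x(x+1)(x-3)$, and let $Q:=(1,2i)\in E$.
\begin{enumerate}
\item[(i)] $S$ is a K3 surface, and the fiber $F_1$ over $t=1$ is smooth.
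\item[(ii)] $T_1:=\{Q\}\times E$ is a torsion divisor.
\item[(iii)] There is a dominant rational map $\varphi:A\dashrightarrow S$, invariant under $-1_A$, that satisfies the hypotheses of Proposition \ref{gather} for $F_1$ and $T_1$.
\end{enumerate}
\end{prop}

\begin{proof} At $t=1$, equation (\ref{k3}) reads
$$V^2=(s-2)(3s-2)(s+2)(5s-2).$$
The quartic has four distinct roots, so the generic fiber has genus one and $F_1$ is the smooth curve with this equation. The tangent line to $E$ at $Q$ is $v=i(x+1)$. It passes through the point $(-1,0)$ of order two, so $Q$ has order four. This proves (ii).

Let $(x,v_1)$ and $(\xi,v_2)$ be the coordinates on the two factors of $A$. The Kummer surface of $A$ has function field $\mathcal K=\bC(x,\xi,v_2/v_1)$. Define $y\in\bC(x,\xi)$ by
\begin{equation}\label{mob}\xi=-\frac{3(x+1)(x+3y)}{\Delta},\qquad \Delta:=(x-3)(3x+y).\end{equation}
This is a fractional linear substitution in $y$ of determinant $-24\,G(x)$. One computes
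$$\xi+1=-\frac{4(2xy+3x+3y)}{\Delta},\qquad \xi-3=-\frac{12x(x+y-2)}{\Delta}.$$
Hence $G(\xi)=-144\,G(x)R(x,y)/\Delta^4$, where
$$R(x,y):=(x+3y)(3x+y)(x+y-2)(2xy+3x+3y).$$
Setting $w:=\Delta^2v_2/(12i\,v_1)$, we obtain
$$\mathcal K=\bC(x,y,w),\qquad w^2=R(x,y),\qquad \frac{dx\wedge d\xi}{v_1v_2}=2i\,\frac{dx\wedge dy}{w}.$$

Since $R$ is symmetric, $\iota(x,y,w):=(y,x,-w)$ is a birational involution of the Kummer surface, and hence an automorphism. The last formula shows that it preserves the holomorphic two-form. The quotient of a K3 surface by a symplectic involution is birational to a K3 surface \cite{Nikulin}. With $s:=x+y$ and $p:=xy$, the fixed field of $\iota$ is $\bC(s,p,w(x-y))=\bC(s,t,V)$, where
$$t:=\frac{p-1}{s-2},\qquad V:=\frac{w(x-y)}{s-2}.$$
We have $p=1+t(s-2)$, and
$$R=(3s^2+4p)(s-2)(2p+3s),\qquad (x-y)^2=(s-2)(s+2-4t).$$
It follows that $s$, $t$ and $V$ satisfy (\ref{k3}). So $S$ is birational to a K3 surface. Being relatively minimal of nonnegative Kodaira dimension, it is minimal, which proves (i). The inclusions $\bC(S)\subset\mathcal K\subset\bC(A)$ define a dominant map $\varphi$ that is invariant under $-1_A$.

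We check the three hypotheses, beginning with (c). The substitution (\ref{mob}) remains invertible at $x=1$, so $y$ and $w$ generate the function field of $T_1$. On $T_1$ we have
$$t=1,\qquad s=1+y,\qquad V=-w.$$
Thus $\varphi$ induces an isomorphism $T_1\to F_1$. The origin $(s,V)=(2,0)$ of $F_1$ corresponds to $y=1$, that is, to the point $(\xi,v_2)=(3,0)$ of order two on $E$. The isomorphism is therefore a translation by a torsion point followed by a group isomorphism, and (c) holds.

For (a), suppose that $f=\pi\circ\varphi$ is a morphism. It contracts $\{Q\}\times E$, so by the rigidity lemma it factors through the first projection. But $f=(xy-1)/(x+y-2)$ depends on $y$.

For (b), the pullback by $\varphi$ of a nonzero holomorphic two-form on $S$ extends to a nonzero holomorphic two-form on $A$, and such a form vanishes nowhere. Hence $\varphi$ is \'etale outside its finite indeterminacy locus. Since $j_n$ is an embedding, $\varphi\circ j_n$ fails to be an immersion at only boundedly many points.\end{proof}

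The other two surfaces come from a classical pencil with six completely reducible members. For the rest of the paper, except in Remark \ref{error}, $E$ is the curve $v^2=1-u^4$ with origin $o=(0,1)$. We put
$$\tau:=(1,0)\in E,\qquad \Theta:=\{0,\infty,1,-1,i,-i\}\subset\bP^1.$$

\begin{lem}\label{six} The function $\theta(z_1,z_2):=u(z_1)/u(z_2+\tau)$ on $A$ is odd and is not a morphism. The members $\Phi_t$ of the corresponding pencil satisfy $\Phi_t\cdot E_n=2n^2+2$, and $\Phi_t$ is a torsion divisor for every $t\in\Theta$.\end{lem}

\begin{proof} The map $[i]:(u,v)\mapsto(iu,v)$ is a group automorphism of order four, so its square is $-1_E$ and $u$ is odd. The two zeros and the two poles of $u$ are simple, and they are fixed by $-1_E$. In particular $\delta:=(0,-1)$ has order two. The covering involution $(u,v)\mapsto(u,-v)$ of $u$ has fixed points and sends $o$ to $\delta$, so it is $z\mapsto\delta-z$. It fixes $\tau$, whence $2\tau=\delta$ and $u(\tau-z)=u(\tau+z)$. Thus $\tau$ is a torsion point and $\theta$ is odd.

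The point $(o,-\tau)$ is a base point of the pencil. Each member has degree two on each factor, which gives the intersection number. The members $\Phi_0$ and $\Phi_\infty$ are reduced unions of fibers of the two projections over torsion points. For $t=i^k$, the member $\Phi_t$ is the reduced union of the two curves
$$z_1=[i]^k(z_2+\tau),\qquad z_1=\delta-[i]^k(z_2+\tau).$$
Both are torsion translates of elliptic subgroups.\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] For (i), use the data of Proposition \ref{k3data}. We have $\kappa=0$ and $T_1\cdot E_n=n^2$. The curves $C_n$ are rational, and (\ref{can}) gives $K_X\cdot C_n\geq(n^2-c)/c$ for $n\gg0$.

For (iii), take $S=E\times\bP^1$, so that $\kappa=-2$, and
\begin{equation}\label{prod}\varphi_0(z_1,z_2):=\big(z_2,\theta(z_1,z_2)\big).\end{equation}
For $t\in\Theta$, pair the fiber $E\times\{t\}$ with the torsion divisor $\Phi_t$. Hypothesis (a) holds by Lemma \ref{six}. Hypothesis (b) holds because the first coordinate of $\varphi_0\circ j_n$ is the identity, and (c) is clear from (\ref{prod}). We have $\deg f_n\leq2n^2+2$. Using any three values $t\in\Theta$, we get
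$$e_n\,K_X\cdot C_n\geq(-2+3)(2n^2+2)-3c.$$
The curve $C_n$ is dominated by $E$ and dominates $E$, so its geometric genus is one.

For (ii), let $S$ be the relatively minimal model of the quotient of $E\times\bP^1$ by $(z,t)\mapsto(-z,-t)$. It is fibered by $t^2$, with the image of $\{o\}\times\bP^1$ as zero section. Its only singular fibers are two fibers of type $I_0^*$. It is therefore a rational elliptic surface with a section, so it is a blow-up of $\bP^2$ at nine possibly infinitely near points, and $\kappa=-1$. The quotient map $\rho:E\times\bP^1\dashrightarrow S$ is \'etale for $t\neq0,\infty$, and there it is a group isomorphism on each fiber.

Put $\varphi:=\rho\circ\varphi_0$, so that $f=\theta^2$. Since $\theta$ is odd, $\varphi$ is invariant under $-1_A$. Let $F_1$ and $F_2$ be the fibers over $t^2=1$ and $t^2=-1$, and let
$$T_1:=\Phi_1+\Phi_{-1},\qquad T_2:=\Phi_i+\Phi_{-i}.$$
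Hypotheses (a) and (c) hold as before. So does (b), because $\varphi\circ j_n$ is an immersion outside $f_n^{-1}(\{0,\infty\})$. Now $\deg f_n\leq2(2n^2+2)$, so on the blow-up $X$ of $S$ at $o_1$ and $o_2$ the rational curves $C_n$ satisfy
$$e_n\,K_X\cdot C_n\geq(-2+4)(2n^2+2)-2c.$$
In all three cases $e_n\leq c$, and the theorem follows.\end{proof}

\begin{rem}\rm Blowing up further points can only raise the canonical degree of a strict transform. Hence every smooth projective rational surface has a blow-up on which (A) fails. On a blow-up of $\bP^2$ at nine or fewer points, $-K_X$ is effective, so (A) holds with $a=0$. We do not know what happens for ten points.\end{rem}

\begin{rem}\label{error}\rm Let $H$ be an ample divisor on the K3 surface $S$ of Proposition \ref{k3data}. The points of $\Lambda_1$ satisfy $nz=Q$, so we may take $N=4n$ in the proof of Proposition \ref{gather}. The curve $\varphi(E_n)$ has degree $O(n^2)$, because $\varphi$ is given by a fixed linear system. The function ${\rm ht}(D)=(H\cdot D)/(F\cdot D)$ on multisections is a Weil height on the generic fiber. Comparison with the canonical height gives ${\rm ht}([N]D)=O\big(N^2({\rm ht}(D)+1)\big)$. Therefore $H\cdot D_n=O(n^4)$, and for some $c'>0$ and all $n\gg0$,
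$$K_X\cdot C_n\geq c'\,(H\cdot D_n)^{1/2}.$$
So (\ref{conj}) remains false if one adds any error term of smaller order than the square root of the degree.\end{rem}

\section{An application}

On a blow-up of an abelian surface, or of $E\times B$ with $g(B)\geq2$, curves of genus at most one have bounded canonical degree. The issue on these surfaces is the value of the constant $a$. We use all six special members of the pencil in Lemma \ref{six} and pull the resulting curves back to $E\times B$.

\begin{lem}\label{sixcurves} There are a constant $c$ and curves $D_n\subset E\times\bP^1$ of geometric genus one, of degree $d_n\to\infty$ over $\bP^1$, such that $\mult_{(o,t)}D_n\geq d_n-c$ for all $t\in\Theta$.\end{lem}

\begin{proof} Apply Proposition \ref{gather} to the map (\ref{prod}) and the six divisors $\Phi_t$ with $t\in\Theta$. Since $\Phi_t\cdot E_n\geq\deg f_n=e_nd_n$, the bound on the multiplicities follows from (\ref{est}). Moreover $d_n\geq\mult_{(o,t)}D_n\geq(2n^2+2-c)/e_n$, which tends to infinity.\end{proof}

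\begin{proof}[Proof of Proposition \ref{appl}] Let $q\geq1$ be the genus of $B$. We may assume that $a\geq0$, since the curves constructed below have positive genus. As $a<6$, for $k\gg0$ we have
$$\eta:=(2q-2+6k)-a\,(q-1+k)>0.$$
Fix a map $\sigma:B\to\bP^1$ of such a degree $k$. After composing with an automorphism of $\bP^1$, we may assume that it is unramified over $\Theta$. Let $X$ be the blow-up of $E\times B$ at the $6k$ points of $\{o\}\times\sigma^{-1}(\Theta)$.

Let $D_n$ be as in Lemma \ref{sixcurves}. Its pullback by ${\rm id}\times\sigma$ is reduced, because $D_n$ dominates $\bP^1$. The pullback has degree $d_n$ over $B$, and it has multiplicity at least $d_n-c$ at each of the $6k$ points. Let $C_1,\ldots,C_l\subset X$, with $l\leq k$, be the strict transforms of its components. Then
\begin{equation}\label{a1}\sum_{j=1}^lK_X\cdot C_j\geq(2q-2)d_n+6k(d_n-c).\end{equation}

The normalizations of the $C_j$ together form a cover of degree $k$ of the genus one curve $\widetilde D_n$, namely the normalization of $\widetilde D_n\times_{\bP^1}B$. A point of $\widetilde D_n$ lying over $t\in\bP^1$ has at least $|\sigma^{-1}(t)|$ preimages in this cover. Its total ramification is therefore at most $d_n$ times that of $\sigma$, which is $2q-2+2k$. The Riemann--Hurwitz formula gives
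\begin{equation}\label{a2}\sum_{j=1}^l\big(g(C_j)-1\big)\leq(q-1+k)\,d_n.\end{equation}
Combining (\ref{a1}) and (\ref{a2}),
$$\sum_{j=1}^l\Big(K_X\cdot C_j-a\,\big(g(C_j)-1\big)\Big)\geq\eta\,d_n-6kc.$$
The sum has at most $k$ terms, so its largest term tends to infinity with $n$.\end{proof}

Taking $4<a<6$ contradicts (B). If $q\geq2$, then $X$ has Kodaira dimension one. If $q=1$, then $k=2$ works for every $a<6$, so a single abelian surface blown up at twelve points admits no inequality (\ref{conj}) with $a<6$.

\end{document}
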